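# Diffusive Growth of the Boundary Zone Between Immiscible Fluids Flowing in Parallel in Porous Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two immiscible fluids that flow side by side in a porous medium mix in a boundary zone once the capillary number $Ca$ is high enough. Simulations have indicated that this zone keeps a fixed thickness and advances at constant speed. We prove bounds on its growth in the disordered network model, for equal viscosities and closed side walls, with constants independent of the system size. In pore units, and for any $\varepsilon>0$, the time-averaged displaced volume is bounded above and below by multiples of $\sqrt t$ up to times of order $Ca^{2-2\varepsilon}$. A front that keeps travelling at constant speed must have a thickness of at least order $Ca^{1-\varepsilon}$ and a speed of at most order $Ca^{-1+\varepsilon}$.

---

The displacement of one fluid by another in a porous medium produces patterns that range from compact fronts to capillary and viscous fingers [1]. Much less is known when the flow runs along the interface, as it does in layered reservoirs and on the flanks of fingers. The shear instability of such flows has been studied in Hele-Shaw cells [2], which have no pore throats to hold the interface.

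Ramstad and Hansen [3] simulated parallel flow in a pore network. Above a threshold capillary number they found a zone of bubbles with a definite thickness, moving into the non-wetting fluid at constant speed. They did not determine how the thickness and the speed depend on $Ca$. Later studies of the model have addressed its algorithms [4] and its steady states [5,6], and we know of no growth law for the zone. For a passive tracer, diffusive transverse spreading has been expected since the pipe network theories of de Josselin de Jong and Saffman [7]. Those theories contain no capillary forces and treat successive pores as independent.

In this Letter we derive the growth law with the capillary forces and the full disorder retained. Capillary flows can move a pore volume in a time of order $Ca$, so one might expect tracer behavior to end there. We show that the $\sqrt t$ law lasts almost until $t\sim Ca^2$, and that a travelling front of pore-scale thickness cannot survive at high $Ca$. The method is an energy estimate, in the spirit of the bounds of Menon and Otto for miscible fingering [8].

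We use the network of Refs. [3,9], a square lattice at $45^\circ$ to the flow. Its nodes are the integer points $(x,y)$ with $x+y$ even, $|x|\le W$ and $y$ periodic modulo $L$. Both $W$ and $L$ are even, and their ratio is fixed. The side walls are closed, whereas Ref. [3] connects them to reservoirs. Points with $x+y$ odd label the faces.

Each unit cell of the $xy$ grid contains one link. We call two links *neighbors* if their cells share a side, in which case they share a node and a face. A *column* consists of the $L$ links whose midpoints have the same $x$. Distances are taken in the maximum norm.

The links have length $\ell$ and independent radii $r_e$, uniform on $(0.1\ell,0.4\ell)$. Both fluids have viscosity $\mu$, as in Ref. [3]. We call the non-wetting fluid oil and the wetting fluid water. A pressure drop $\Delta P$ is applied over one period. We measure pressure in units of $\Delta P/L$ and time in units of $8\mu L/\Delta P$, which is of the order of the transit time of a link. The link volumes and conductances are then $V_e=(r_e/\ell)^2$ and $g_e=(r_e/\ell)^4\in[g_-,g_+]$, with $g_+<1$. With $\gamma$ the interfacial tension, we set
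$$Ca=\frac{\ell\,\Delta P}{\gamma L}\ge1 .$$
This agrees up to a bounded factor with the flux-based capillary number of the single-phase flow.

For a link directed from $e^-$ to $e^+$, write $\nabla f_e=f(e^+)-f(e^-)$. Let $s_e(z,t)\in[0,1]$ be the oil fraction at position $z\in[0,1]$ along the link, and let $s_e(t)$ be its mean. We take the limit of a vanishing time step, and the rules are as follows.

1. The flux is $q_e=-g_e(\nabla P_e+c_e)$, where $P$ is the node pressure, and it is conserved at each node. Here $c_e$ is the signed sum of the meniscus pressures $p_c(z)=(2\gamma/r_e)(1-\cos2\pi z)$.
2. Nodes hold no volume. All links that drain a node $u$ receive the same oil fraction $\sigma(u,t)$.
3. Fluid moves along a link at speed $q_e/V_e$. Bubbles may be merged by any rule that preserves the volume and the center of mass of the oil in the link.

Rule 2 and center-of-mass merging are described in Ref. [4]. Since $p_c$ vanishes at both ends of a link, $c_e=\pm\int s_e\,p_c'\,dz$ and $\int p_c'\,dz=0$. In our units this gives, for any number of menisci,
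$$|c_e|\le \frac{40\pi}{Ca}\min(s_e,1-s_e). \tag{1}$$
We use no other property of the capillary pressure.

Let $s_e^0\in\{0,1\}$ describe a band $|x|<W/2$ of either fluid surrounded by the other. The initial state equals $s^0$ except possibly in the columns next to the two interfaces. We write $\langle\cdot\rangle$ for the sample average and
$$\mathcal A[f]=L^{-1}\Big\langle\sum_e f_e\Big\rangle .$$
The saturation profile $S(x,t)$ is the mean of $s_e(t)$ over a column and over samples. The displaced volume per unit length is
$$X(t)=\mathcal A\big[|s_e(t)-s^0_e|\big]=\sum_x|S(x,t)-S^0(x)| .$$

Fix $\varepsilon\in(0,1)$ and put $K=Ca^{1-\varepsilon}$. The constants $c$ and $C$, and those implied by $\lesssim$, may depend on $\varepsilon$, on the ratio $W/L$ and on a moment order $n$. They do not depend on $Ca$, the time, the system size or the merging rule. Every evolution that obeys rules 1–3 has the following three properties.

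**(A) Upper bound.** For all $t\ge0$,
$$X(t)\le C\big(1+\sqrt t+t/K\big). \tag{2}$$

**(B) Smoothing and lower bound.** Let a bar denote the average over any time window of length $T\ge1$, and put $R=\min(\sqrt T,K,W)$. For columns with $|x|,|x'|\le 3W/4$,
$$|\bar S(x)-\bar S(x')|\le C\Big(1+\frac{R\bar X}{K^2}\Big)^{1/2}\Big[\Big(\frac{|x-x'|}{R}\Big)^{1/2}+R^{-1/6}\Big]. \tag{3}$$
Moreover,
$$\bar X\ge cR-C. \tag{4}$$

**(C) Travelling fronts.** Let $\xi\in[-W/4,W/4]$ be the distance from one initial interface, positive on the oil side. Suppose that for $0\le t\le T$, with $T\ge1$,
$$S\ge S_-+h\ \text{ for }\ \xi\ge vt+\lambda/2,\qquad S\le S_-\ \text{ for }\ \xi\le vt-\lambda/2,$$
where $h>0$, $v\ge0$, $\lambda\ge2$ and $vT+\lambda\le W/4$. Put $T_*=\min(T,K^2,W^2)$. Then, with constants that also depend on $h$,
$$\lambda\ge c\sqrt{T_*},\qquad v\le \frac{\lambda}{T}+\frac{C}{\sqrt{T_*}}. \tag{5}$$

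In particular, the mean of $X$ over $[t,2t]$ lies between two multiples of $\sqrt t$ when $1\ll t\le\min(K^2,W^2)$.

The proof has five steps. The first four concern the single-phase flow. Their main task is to show that links with almost no flux cannot form a barrier to mixing. The fifth adds the capillary forces.

In the first step we bound the fluctuations of the single-phase flow, adapting the approach of Gloria, Neukamm and Otto [10] to the channel. Direct the links towards increasing $y$. The single-phase pressure is $p=-y+\varphi$, with $\varphi$ periodic and of zero sum. The flux is $q^0=-g\nabla p$, and we set $a_e=|q^0_e|$.

The stream function $\psi$ lives on the faces. It vanishes on the left wall and increases by $q^0_e$ across the link $e$ from left to right. Its mean $\Psi(x)=\langle\psi\rangle$ depends only on $x$. Reflection in the walls and repetition in $y$ extend the network, $p$ and $\psi$ to the whole plane, with Kirchhoff's law holding at every node. A box of size $O(L)$ covers each original link a bounded number of times, so the walls need no separate treatment.

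Let $\|\cdot\|_n=\langle|\cdot|^n\rangle^{1/n}$. We claim that for every $n$, and for two nodes or two faces $z,z'$ within distance $d$, where $1\le d\lesssim L$,
$$\|a_e\|_n\lesssim1,\qquad \|\varphi(z)-\varphi(z')\|_n\lesssim d^{1/4},\qquad \|(\psi-\Psi)(z)-(\psi-\Psi)(z')\|_n\lesssim d^{1/4}, \tag{6}$$
$$\Psi(x+d)-\Psi(x)\ge g_-d-Cd^{1/4}. \tag{7}$$

We use three standard facts.

- If $U$ obeys Kirchhoff's law in a box $B_\rho$ of radius $\rho$, the Caccioppoli and hole-filling inequalities [11] hold. For $1\le d\le\rho$ and some $\alpha(g_+/g_-)>0$, they read
$$\sum_{B_{\rho/2}}(\nabla U)^2\lesssim\rho^{-2}\sum_{B_\rho}(U-\text{const})^2,\qquad \sum_{B_d}(\nabla U)^2\lesssim (d/\rho)^{2\alpha}\sum_{B_\rho}(\nabla U)^2. \tag{8}$$
- Two sites of a square lattice at distance $d$ are joined by a unit flow $\theta$, supported within distance $O(d)$, with $\sum\theta_e^2\lesssim\log(2+d)$ [12].
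- If $Z$ is a function of independent variables, and changing the variable $e$ alone changes $Z$ by at most $O_e$, then $\|Z-\langle Z\rangle\|_n\le C_n\|(\sum O_e^2)^{1/2}\|_n$ for $n\ge2$ (Ref. [13], Theorem 2).

Let $\Pi$ be the projection onto gradients of periodic functions, orthogonal for the weights $g_e$. Suppose one conductance $g_e$ is replaced by $g_e'$, so that the pressure becomes $p'$. Let $k$ equal $(g_e'/g_e-1)\nabla p'_e$ on that link and zero elsewhere. Then $\nabla p$ changes by $-\Pi k$, and $g\nabla p$ changes by $g(1-\Pi)k$. Since $0\le\Pi_{ee}\le1$, the drop $\nabla p_e$ keeps its sign and changes by at most a factor $g_+/g_-$.

Take $Z=\sum\theta_e\nabla p_e$ or $Z=\sum\theta_eg_e\nabla p_e$, with $\theta$ deterministic and supported in a box of radius $O(d)$. It follows that $O_e\lesssim|H_e||\nabla p_e|$, where $H=\Pi(\theta/g)$ or $H=(1-\Pi)\theta$, respectively. If a field vanishes in $B_\rho$, its projection is the gradient of a function that obeys Kirchhoff's law there. Equation (8) and the self-adjointness of $\Pi$ therefore give
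$$\sum_{e\notin B_\rho}H_e^2\lesssim(d/\rho)^{2\alpha}\sum_e\theta_e^2 .$$

Put $M_n=\max_e\|\nabla p_e\|_n$. The maximum of $|\nabla p|$ over $B_\rho$ has norm $\lesssim\rho^{2/n}M_n$. Summing over dyadic annuli, we find for $n>4/\alpha$
$$\|Z-\langle Z\rangle\|_n\lesssim d^{2/n}M_n\Big(\sum\theta_e^2\Big)^{1/2}.$$
Now let $\theta$ be a unit flow on the lattice or on its dual. The increments of $p$ and $\psi$ then fluctuate by $\lesssim d^{3/n}M_n$.

The reflection $y\to-y$ sends $\varphi(x,y)$ to $-\varphi(x,-y)$. Together with translation invariance in $y$, this gives $\langle\varphi\rangle=0$. Applying both parts of Eq. (8) to $p$, we obtain
$$M_n\lesssim\rho^{1-\alpha}+\rho^{3/n-\alpha}M_n .$$
A large fixed $\rho$ lets us absorb the last term, so $M_n\lesssim1$. For networks smaller than this $\rho$ the bound is trivial. Taking $n$ large proves Eq. (6).

For Eq. (7), sum over a square of $d\times d$ cells and let $z_0$ be one of its nodes:
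$$\sum g(\nabla p)^2=\sum q^0-\sum q^0\,\nabla\big(\varphi-\varphi(z_0)\big).$$
The left side has mean at least $g_-d^2$, because $\langle\nabla p\rangle=-1$. The first sum on the right has mean $d\,[\Psi(x+d)-\Psi(x)]$. The second reduces to $O(d)$ boundary terms, and has mean $O(d^{5/4})$ by Eq. (6). This proves Eq. (7).

In the second step we show that two neighboring links cannot both be nearly stagnant. This is a counterpart of the ring lemma for circle packings [14] and of the non-vanishing of the Jacobian in planar conduction [15].

Following Brooks, Smith, Stone and Tutte [16], assign to each link the rectangle in the $(\psi,p)$ plane spanned by the values on its two faces and its two nodes. The sides are $a_e$ and $a_e/g_e$, and the rectangles of neighbors share a corner.

The rectangles have disjoint interiors. To see this, unroll the channel in $y$ and take a generic level $p_0$. By the maximum principle, every component of $\{p>p_0\}$ is infinite and hence reaches far upstream. This set is therefore connected, and so is $\{p<p_0\}$. The links between the two sets form a simple dual path from wall to wall. The flux crosses this path in one direction only, so $\psi$ is monotone along it, and rectangles at level $p_0$ do not overlap. The reflected channels occupy different ranges of $\psi$.

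Fix a link $e$ and a scale $D$. Call $D$ *good* if, within distance $3D$ of $e$, both $\varphi$ and $\psi-\Psi$ oscillate by at most $g_-D/4$. Let $D_e$ be the smallest good power of two in $[D_0,L]$, where $D_0$ is a large constant. Set $D_e=\infty$ if there is none. Equation (6) and a union bound give, for every $n$,
$$\mathrm{Prob}(D_e>D)\lesssim D^{-n},\qquad 1\le D\le L. \tag{9}$$

We claim that there is a constant $\beta\ge1$ with the following property. If $D=D_e<\infty$, then of any two neighbors within distance $D$ of $e$, at least one carries a flux $a\ge D^{-\beta}$.

Suppose both carry at most $\tau$. Let $Q(\rho)$ be the square of half-side $\rho$ centered on their common corner. For $\rho\ge\tau/g_-$, consider the links whose rectangles lie in $Q(\rho)$. Let $\Omega(\rho)$ be their connected component, under the neighbor relation, that contains our pair, and let $N(\rho)$ be its size. By goodness and Eq. (7), no link at distance exactly $D$ from the first link of the pair has its rectangle in $Q(1)$. Hence
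$$N(1)\le(2D+1)^2. \tag{10}$$

Put $\kappa=2+4/g_-$, and suppose $\tau/g_-\le\rho\le1/\kappa$ and $\rho\le\rho'\le2\rho$. Let $m\ge2$ be the larger of the numbers of rows and columns occupied by $\Omega(\rho')$. This set has at least $2m+2$ outer neighbors, each with a corner in $Q(2\rho)$.

At most four of these have $a>4\rho$. Indeed, a rectangle extends from its corner in one of four diagonal directions, and two such large rectangles with the same direction would overlap. There remain at least $2m-2\ge m\ge\sqrt{N(\rho)}$ outer neighbors, and they all belong to $\Omega(\kappa\rho)\setminus\Omega(\rho)$.

An outer neighbor meets $Q(\rho')$ without lying in it. For a given link this can happen only for $\rho'$ in an interval no longer than the long side $l_e$ of its rectangle. We integrate over $\rho'$ and use the area bound $g_-\sum l_e^2\le4\kappa^2\rho^2$, valid for disjoint rectangles in $Q(\kappa\rho)$. This gives
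$$\rho\sqrt{N(\rho)}\le\sum_{\Omega(\kappa\rho)\setminus\Omega(\rho)}l_e\lesssim\rho\,\sqrt{N(\kappa\rho)-N(\rho)} .$$
Thus $N(\kappa\rho)\ge(1+c)N(\rho)$. Iteration yields $N(1)\ge c\,\tau^{-\nu}$ for some $\nu>0$. Comparison with Eq. (10) proves the claim.

In the third step we construct a detour around each slow link. Let $D=D_e<\infty$, and call a link *fast* if $a\ge D^{-\beta}$. Starting at $e$, follow the straight line of the dual lattice across $D$ parallel links. Along it $x$ changes by $D$, so $\psi$ changes by at least $g_-D/2$. One of these links is therefore fast.

Stop at the first fast one. All the links before it are slow, so all their neighbors are fast. These neighbors form two rails that lead from the ends of $e$ to the ends of the fast link. The ends of $e$ are thus joined by at most $3D$ fast links, all within distance $D$ of $e$.

For any node function $f$, the Cauchy–Schwarz inequality bounds $(\nabla f_e)^2$ by $3D^{\beta+1}\sum a(\nabla f)^2$, summed along the detour. A given link lies on $O(D^2)$ detours of scale at most $D$. Let $\mathcal A_w$ denote $\mathcal A$ restricted to the strip $|x-x_1|\le w$ around an integer $x_1$. For $0\le f\le1$ and $1\le D\le L$, Eq. (9) then gives
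$$\mathcal A_w[(\nabla f)^2]\lesssim D^{\beta+3}\,\mathcal A_{w+D}[a(\nabla f)^2]+wD^{-n}, \tag{11}$$
$$\mathcal A_w[|\nabla f|]\lesssim\big(w\,\mathcal A_{w+D}[a(\nabla f)^2]\big)^{1/2}+wD^{-n}. \tag{12}$$
To obtain Eq. (12), group the links by the value $D_e=2^j\le D$. By Cauchy–Schwarz, group $j$ contributes at most a constant times $(w2^{-jn})^{1/2}\big(2^{j(\beta+3)}\mathcal A_{w+D}[a(\nabla f)^2]\big)^{1/2}$. These terms are summable for large $n$. In both inequalities $f$ may depend arbitrarily on the sample.

We also need to know that very slow links are rare. For a link away from the walls and $L^{-2}\lesssim\tau\le1$,
$$\mathrm{Prob}(a_e\le\tau)\lesssim\tau^{1/2}. \tag{13}$$
The argument is of Wegner type [17]. Let $e=(u,u_1)$ have the neighbor $e'=(u,u_2)$, and let $u_3$ be the fourth node of their common face. By the second step and Eq. (9), the probability that both links carry at most $\tau^{1/2}$ is $\lesssim\tau^{1/2}$.

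For the remaining event, fix all conductances except $g_{e'}$. The derivative of $\nabla p_e$ with respect to $g_{e'}$ is $\pm\nabla p_{e'}\,U(u_1)$. Here $U$ is the pressure deficit relative to $u$ when a unit flux is driven from $u$ to $u_2$. The function $U$ is non-negative, obeys Kirchhoff's law at $u_1$ and $u_3$, and satisfies $U(u_2)\ge1/(4g_+)$. Hence
$$U(u_1)\ge\frac{g_-}{4g_+}U(u_3)\ge\Big(\frac{g_-}{4g_+}\Big)^2U(u_2)\ge c .$$
If $a_{e'}>\tau^{1/2}$ for one value of $g_{e'}$, then $|\nabla p_{e'}|\ge c\tau^{1/2}$ for all values. In that case $\nabla p_e$ is monotone in $g_{e'}$, and the condition $a_e\le\tau$ confines $g_{e'}$ to an interval of length $\lesssim\tau^{1/2}$. Since $g_{e'}$ has a bounded density, Eq. (13) follows.

In the fourth step we build a ramp that follows the streamlines. From now on each link is directed along $q^0$, so that $a$ is a conserved, non-negative flow. Let $w\ge1$ be an integer with $|x_1|+w\le W$. We construct a node function $0\le\eta\le1$, equal to $1$ for $x\le x_1-w$ and to $0$ for $x\ge x_1+w$. It will satisfy, for every $0\le f\le1$,
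$$\mathcal A[(\nabla\eta)^2]\lesssim\frac1w,\qquad \frac1L\Big\langle\Big|\sum_e a_e\,\eta(e^+)\nabla f_e\Big|\Big\rangle\lesssim\Big(\frac{\mathcal A_w[a(\nabla f)^2]}{w}\Big)^{1/2}+\frac1w. \tag{14}$$

Divide the strip into $\max(1,\lfloor L/w^2\rfloor)$ blocks of at most $2w^2$ consecutive rows. A single block is a closed ring and has no junction. Call a block *regular* if $\psi-\Psi$ oscillates by at most $g_-w/8$ on it. By Eq. (6), a block is irregular with probability $\lesssim w^{3-n/2}$. If $w$ is below a suitable constant, declare all blocks irregular.

In a regular block, let $\psi_1$ be the value of $\psi$ on one face with $x=x_1$. Let $\chi$ equal $1$ below $\psi_1-g_-w/4$, equal $0$ above $\psi_1+g_-w/4$, and be linear in between. Define $\tilde\eta_e$ as the mean of $\chi$ over the $\psi$ interval of the link. By Eq. (7), it equals $1$ in the leftmost column of the block and $0$ in the rightmost.

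In irregular blocks and outside the strip, let $\tilde\eta_e$ be $1$ to the left of $x_1$ and $0$ to the right. Let $\eta(u)$ be the mean of $\tilde\eta$ over the links at $u$, and set
$$\omega_e=|\eta(e^+)-\tilde\eta_e|+|\eta(e^-)-\tilde\eta_e| .$$

Inside a regular block, $a_e\tilde\eta_e$ is the increment across $e$ of an antiderivative of $\chi$. The flow $a\tilde\eta$ is therefore conserved there. Also, $|\eta(u)-\tilde\eta_e|\lesssim w^{-1}\sum_{e'\ni u}a_{e'}$ at the nodes $u$ of such a block. The only exceptional nodes are the $O(L/w)$ nodes on junctions and the nodes of irregular blocks. At these we use $\omega_e\le2$ and $|\mathrm{div}(a\tilde\eta)(u)|\le\sum_{e\ni u}a_e$. Equation (6) now gives
$$\mathcal A[(1+a)\omega^2]+\frac1L\Big\langle\sum_u|\mathrm{div}(a\tilde\eta)(u)|\Big\rangle\lesssim\frac1w .$$
Finally, $|\nabla\eta|\le\omega$, and summation by parts gives
$$\Big|\sum a\,\eta(e^+)\nabla f\Big|\le\sum a\,\omega|\nabla f|+\sum_u|\mathrm{div}(a\tilde\eta)(u)| .$$
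Equation (14) follows by Cauchy–Schwarz.

In the fifth step we turn to the two-phase flow. Write $q_e=a_e+b_e$. The flow $b$ is conserved and $P-p$ is periodic, so $\sum b_e^2/g_e=-\sum b_ec_e$. Hence $\sum b_e^2/g_e\le\sum g_ec_e^2$, and Eq. (1) gives
$$\mathcal A[b^2]\lesssim X(t)/Ca^2. \tag{15}$$

Let $j_e$ be the oil flux through the end $e^-$ of a link. If $q_e\ge0$, rule 2 gives $j_e=q_e\sigma(e^-)$. If $q_e<0$, then $q_e\le j_e\le0$. In both cases
$$|j_e-a_e\sigma(e^-)|\le|b_e|. \tag{16}$$
The oil flux through the other end is $j_e-V_e\dot s_e$. For any node function $F$, conservation of oil therefore reads $\sum V_e\dot s_eF(e^+)=\sum j_e\nabla F_e$.

We average this over a window of length $T$, during which $s_e$ changes by $\Delta s_e$. Using $\sum a\nabla(\bar\sigma F)=0$, we obtain
$$\sum_e a_eF(e^+)\nabla\bar\sigma_e=\sum_e\delta_e\nabla F_e-\frac1T\sum_eV_e\,\Delta s_e\,F(e^+), \tag{17}$$
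where $\delta_e=\bar j_e-a_e\bar\sigma(e^-)$. By Eqs. (15) and (16), $\mathcal A[\delta^2]\lesssim\bar X/Ca^2$.

For $|x_1|\le3W/4$, define $E(w)=\mathcal A_w[a(\nabla\bar\sigma)^2]$. The central estimate is
$$E(w)\lesssim \frac{w}{R^2}+\frac{\bar X}{K^2}\qquad\text{for integer } w\ge R=\min(\sqrt T,K,W)\ge1. \tag{18}$$

To prove it, choose $D\le\min(R,L)$ of order $R^{2\varepsilon/(\beta+3)}$, and take $n$ large. Then
$$D^{\beta+3}/Ca^2\lesssim1/K^2,\qquad D^{-n}\lesssim R^{-2}.$$
For $w\le W/16$, let $\zeta$ be the difference of the ramps of half-width $w$ centered at $x_1+2w$ and $x_1-2w$. It lies in $[0,1]$, equals $1$ for $|x-x_1|\le w$, and vanishes for $|x-x_1|\ge3w$.

Insert $F=\zeta\bar\sigma$ in Eq. (17), and use
$$2\bar\sigma(e^+)\nabla\bar\sigma=(\nabla\bar\sigma)^2+\nabla(\bar\sigma^2).$$
We bound the term containing $\nabla(\bar\sigma^2)$ by Eq. (14), the term containing $\delta$ by Eqs. (11) and (14), and the last term by $|\Delta s_e|\le1$. The result is
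$$E(w)\lesssim\Big(\frac{E(4w)}{w}\Big)^{1/2}+\frac1w+\frac wT+\frac{\bar X^{1/2}}{Ca}\Big(\frac1w+D^{\beta+3}E(4w)+wD^{-n}\Big)^{1/2}.$$
By Young's inequality,
$$E(w)\le\tfrac18E(4w)+C\Big(\frac w{R^2}+\frac{\bar X}{K^2}\Big). \tag{19}$$

The same calculation with $\zeta\equiv1$ has the sum over the whole channel on both sides. After absorption, it bounds that sum by $C(W/R^2+\bar X/K^2)$. This proves Eq. (18) for $w>W/16$. For smaller $w$ we iterate Eq. (19) until $w$ exceeds $W/16$. The resulting series converges because $4/8<1$, and Eq. (18) follows.

We can now prove (A). Take the window $[0,T]$. If $\sqrt T\ge W$, the bound $X\le2W$ suffices. Otherwise put $w=\lceil T/R\rceil$, which is of order $\sqrt T+T/K$. For $T<1$ put $R=w=1$, in which case Eq. (18) holds trivially. We may assume $w\le W/16$, since otherwise $X\le2W$ again suffices.

Let $F$ equal $s^0$ away from the two interfaces, with a ramp of half-width $w$ at each. Outside the ramps, $(s_e-s^0_e)(1-2F)=|s_e-s_e^0|$. Inserting $1-2F$ in Eq. (17), and using Eqs. (14) and (18), we get
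$$X(T)\lesssim X(0)+w+T\Big(\frac1R+\frac{\bar X^{1/2}}{Kw^{1/2}}\Big)\lesssim w+(w\bar X)^{1/2}.$$
The last inequality uses $T/K\le T/R\le w$. Since $w$ does not decrease with $T$, the supremum $X^*$ of $X$ over $[0,T]$ obeys $X^*\lesssim w+(wX^*)^{1/2}$. Hence $X^*\lesssim w$, which is Eq. (2).

To prove (B) we must pass from $\bar\sigma$ to the saturation. This is the only place where conservation of the center of mass enters. The moment $m_e=V_e\int(1-z)s_e\,dz$ is unchanged by merging, and under transport it obeys $\dot m_e=j_e-q_es_e$. Together with Eq. (16), this gives
$$a_e\,|\bar s_e-\bar\sigma(e^-)|\le2\overline{|b_e|}+1/T .$$

Put $G=1+R\bar X/K^2$. By Eq. (15), the column and sample average of $\overline{|b_e|}$ is $\lesssim(G/R)^{1/2}$. We apply Eq. (13) with $\tau=R^{-1/3}$ to the links with $a_e\le\tau$, and the last inequality to the others. It follows that $\bar S(x)$ differs from the column and sample average of $\bar\sigma(e^-)$ by $\lesssim G^{1/2}R^{-1/6}$.

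The links of each row of cells form a zigzag path across the channel. The averages of $\bar\sigma(e^-)$ in columns $x$ and $x'$ therefore differ by at most $\mathcal A_w[|\nabla\bar\sigma|]$, where $w=|x-x'|+1$ and $x_1$ lies between the two columns. For $w\le R$, Eqs. (12) and (18) bound this by $C(Gw/R)^{1/2}+C/R$. For $w>R$ there is nothing to prove. This establishes Eq. (3).

For Eq. (4) we may assume that $R$ is large and that $\bar X\le R$, so that $G\le2$. Take two columns placed symmetrically about an interface, at a distance of at most $cR$ from it. If $c$ is small, Eq. (3) shows that their values of $\bar S$ differ by at most $1/2$. Their values of $S^0$ differ by $1$. Each such pair contributes at least $1/2$ to $\bar X$, and Eq. (4) follows.

To prove (C), note that the front leaves behind an oil deficit $X(T)\ge h(vT-\lambda)$. By Eq. (2), $X(T)\lesssim T/\sqrt{T_*}$, which gives the bound on $v$. The same argument on $[0,T_*]$ gives $vT_*\le\lambda+C\sqrt{T_*}$.

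Now take the window $[0,\vartheta T_*]$ with $\vartheta<1$. In it $R=\sqrt{\vartheta T_*}$, and $G\lesssim1$ by Eq. (2). Throughout this window the front stays between two columns a distance $\lesssim\lambda+\vartheta\sqrt{T_*}$ apart. The values of $\bar S$ in these columns differ by at least $h$. Equation (3) then reads
$$h\le C\Big(\frac{\lambda}{\sqrt{\vartheta T_*}}\Big)^{1/2}+C\vartheta^{1/4}+C(\vartheta T_*)^{-1/12}.$$
Choose $\vartheta$ so that the middle term is at most $h/3$. For large $T_*$ the last term is also at most $h/3$, and so $\lambda\ge c\sqrt{T_*}$. For bounded $T_*$ this follows from $\lambda\ge2$. The proof is complete.

We have shown that the boundary zone at high capillary number grows diffusively until $t\sim Ca^{2-2\varepsilon}$, and that it cannot return to its initial sharp form over any long window. A front that persists beyond this time in a wide channel is at least of order $Ca^{1-\varepsilon}$ pores thick. Our unit of speed is of order $\gamma\,Ca/\mu$, so the sustained speed of the front is at most of order $Ca^{\varepsilon}\gamma/\mu$. It is thus limited by the capillary velocity, almost independently of the drive. The bounds hold whichever fluid forms the band.

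Our constants are not explicit, and the lower bounds have content only at large $Ca$. They do not contradict the simulations of Ref. [3], which were made at moderate capillary number and with open sides. They do show that, in a closed channel, the thin front of constant speed cannot extend to arbitrarily high $Ca$. We have not shown that the bounds in $K$ are attained, and unequal viscosities remain open. A direct test would be to check whether profiles at high $Ca$ collapse when plotted against $\xi/\sqrt t$.

---

[1] R. Lenormand, E. Touboul and C. Zarcone, J. Fluid Mech. **189**, 165 (1988).

[2] M. Zeybek and Y. C. Yortsos, J. Fluid Mech. **241**, 421 (1992); P. Gondret and M. Rabaud, Phys. Fluids **9**, 3267 (1997).

[3] T. Ramstad and A. Hansen, arXiv:0709.3209.

[4] S. Sinha, M. Aa. Gjennestad, M. Vassvik and A. Hansen, arXiv:1907.12842.

[5] S. Sinha, M. Aa. Gjennestad, M. Vassvik, M. Winkler, A. Hansen and E. G. Flekkøy, arXiv:1712.06826.

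[6] S. Sinha, H. Carmona, J. S. Andrade Jr. and A. Hansen, arXiv:2603.08586.

[7] G. de Josselin de Jong, Trans. Am. Geophys. Union **39**, 67 (1958); P. G. Saffman, J. Fluid Mech. **6**, 321 (1959).

[8] G. Menon and F. Otto, Commun. Math. Phys. **257**, 303 (2005); Commun. Math. Sci. **4**, 267 (2006).

[9] E. Aker, K. J. Måløy, A. Hansen and G. G. Batrouni, Transp. Porous Media **32**, 163 (1998); H. A. Knudsen, E. Aker and A. Hansen, Transp. Porous Media **47**, 99 (2002).

[10] A. Gloria and F. Otto, Ann. Probab. **39**, 779 (2011); A. Gloria, S. Neukamm and F. Otto, Invent. Math. **199**, 455 (2015).

[11] K.-O. Widman, Manuscripta Math. **5**, 299 (1971). The argument uses only a cutoff function and the Poincaré inequality on an annulus, and applies unchanged on the lattice.

[12] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016), Chap. 2.

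[13] S. Boucheron, O. Bousquet, G. Lugosi and P. Massart, Ann. Probab. **33**, 514 (2005).

[14] B. Rodin and D. Sullivan, J. Differential Geom. **26**, 349 (1987).

[15] G. Alessandrini and V. Nesi, Arch. Ration. Mech. Anal. **158**, 155 (2001).

[16] R. L. Brooks, C. A. B. Smith, A. H. Stone and W. T. Tutte, Duke Math. J. **7**, 312 (1940).

[17] F. Wegner, Z. Phys. B **44**, 9 (1981).
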